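\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\J}{{\cal J}}
\newcommand{\HH}{{\cal H}}
\newcommand{\M}{{\cal M}}
\newcommand{\D}{{\cal D}}
\newcommand{\St}{{\cal S}}

\title{Magnetization on a defect row of the superintegrable chiral Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baxter wrote the one-spin partition function of the Ising cylinder as a determinant. It depends on the distances $\alpha,\beta$ from the spin to the boundaries, and on the strength $x$ of a defect in the row of the spin. Its extension to the $N$-state superintegrable chiral Potts model has been evaluated for $x=1$ and infinite $\alpha,\beta$. We treat all $x>0$ and all $N$. We prove that the order parameters on the defect vanish at the critical point with a continuously varying exponent, which we obtain in closed form. It contains the bulk chiral Potts exponents and Bariev's Ising exponent as special cases. The same exponent governs finite $\alpha,\beta$ and every layered defect of finite width.
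\end{abstract}

\section{Introduction}

The spontaneous magnetization of the square-lattice Ising model was announced by Onsager \cite{Onsager} and derived by Yang \cite{Yang}. It is $(1-k'^2)^{1/8}$, where the temperature-like variable $k'$ rises to one at the critical point. The exponent $1/8$ has since been generalized in two directions.

One is to give each spin $N$ states. Albertini {\it et al} \cite{AMPT} conjectured that the order parameters of the chiral Potts model are
\begin{equation}\label{bulk}
\M_r=(1-k'^2)^{r(N-r)/2N^2},\qquad 0<r<N ,
\end{equation}
and Baxter derived this from functional relations in 2005 \cite{B05}.

The other is to alter the interactions along one row of the Ising model. Bariev \cite{Bariev} found that the magnetization in that row has an exponent that depends on the alteration. McCoy and Perk \cite{MP} found the corresponding behaviour of the pair correlation; see \cite{IPT} for a review. If each unlike pair of neighbours in the row has an extra weight $x^{1/2}$, the exponent is
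\begin{equation}\label{bariev}
(2/\pi^2)\arctan^2\sqrt{x}\, .
\end{equation}
These calculations rest on the free-fermion structure of the Ising model.

In 2008 Baxter \cite{BI} reduced the one-spin partition function $\widetilde W(\alpha,\beta,x)$ of an Ising cylinder with $L$ columns to a determinant of size about $L/2$. Its third argument is just such a defect. He conjectured the extension to the $N$-state superintegrable model \cite{BII,BIII}, which was established by Iorgov {\it et al} \cite{Iorgov} and Baxter \cite{BV}. It has been evaluated for $x=1$ and $\alpha=\beta=\infty$, giving (\ref{bulk}) \cite{Iorgov,BIV,AYP}. The evaluation in \cite{BIV} uses a cancellation, leaving a Cauchy matrix, which does not occur for other values of the arguments. We know of no result on the defect exponent for $N>2$.

Here we find that exponent. It is
\begin{equation}\label{Delta}
\Delta_r(x)=\frac{1}{2\pi^2}\arccos^2\!\left(\frac{1-x}{1+x}\,\sin\frac{\pi r}{N}\right)-\frac{(N-2r)^2}{8N^2}\, .
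\end{equation}
More precisely, we prove that for all $N\ge2$, $0<r<N$ and $x>0$ the order parameter on the defect row of the infinite system satisfies
\begin{equation}\label{main}
\M_r={\cal A}_r(x)\left(\frac{1-k'}{1+k'}\right)^{\Delta_r(x)}[1+o(1)]\qquad\text{as } k'\uparrow1 ,
\end{equation}
with $0<{\cal A}_r(x)<\infty$. Setting $x=1$ in (\ref{Delta}) gives the exponent of (\ref{bulk}), and setting $N=2$ gives (\ref{bariev}). We also prove that, with $L$ infinite,
\begin{equation}\label{finite}
\M_r\asymp\left(1-k'+\alpha^{-1}+\beta^{-1}\right)^{\Delta_r(x)}
\qquad\text{for } 0<k'\le1,\ \ \alpha,\beta\ge1 .
\end{equation}
The sign $\asymp$ means that the ratio of the two sides lies between two positive constants, independent of $k',\alpha,\beta$.

In section 2 we define the model, allowing the couplings to vary from row to row. In section 3 we reduce it to two-by-two matrices, and in section 4 we obtain the determinant. These two sections largely recover results of \cite{B89,BIII,Iorgov,BV}. We give proofs because the uniqueness theorem in \cite{Iorgov} is for generic parameters, whereas we need particular ones.

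In section 5 we let $L\to\infty$ and obtain a Fredholm determinant, valid for any layering. For the layered Ising model, a formula in terms of Hankel determinants was given by Chelkak, Hongler and Mahfouf \cite{CHM}. In section 6 we expand our determinant over the closed paths of a Markov chain and prove (\ref{main}). This step is in the spirit of Kac's treatment of Szeg\H{o}'s theorem \cite{Kac}. In section 7 we prove (\ref{finite}), extend it to defects of finite width, and find how the magnetization depends on the distance from the defect.

\section{The model}

A row consists of spins $\sigma_1,\ldots,\sigma_L\in\mathbb Z_N$, with $\sigma_{L+1}=\sigma_1$. We take $L$ large enough for the polynomials of section 3 to be non-constant, and set
\[
\omega=\e^{2\pi\ii/N},\qquad \nu=r/N .
\]
Let $Z_j$ be the diagonal operator $\omega^{\sigma_j}$ and let $X_j$ increase $\sigma_j$ by one. Write $X_j=\omega^{q_j}$, where $q_j$ is hermitian with eigenvalues $0,\ldots,N-1$. If $\{n\}$ denotes the residue of $n$ in $0,\ldots,N-1$, define
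\begin{equation}\label{J}
\J_0=\frac1N\sum_{j=1}^L\{\sigma_j-\sigma_{j+1}\},\qquad
\J_1=\frac1N\sum_{j=1}^L q_j,\qquad
\HH=2N(\J_0+k'\J_1).
\end{equation}
Apart from an additive constant, $\HH$ is the superintegrable hamiltonian of von Gehlen and Rittenberg \cite{GR}; compare equations (2.13), (2.14) and (2.18) of \cite{BIII}. They showed that the Dolan--Grady relations hold:
\begin{equation}\label{DG}
[\J_i,[\J_i,[\J_i,\J_{1-i}]]]=[\J_i,\J_{1-i}],\qquad i=0,1 .
\end{equation}

\subsubsection*{Magnetization}

By a {\it layer} we mean an operator
\[
\exp(-a\J_0-b\J_1),\qquad a\in\mathbb R,\quad b\ge0 .
\]
Let $U_1,U_2$ be finite products of layers, representing the parts of the cylinder below and above a chosen row. Let $u_c$ be the state with all spins equal to $c$. With the spins on both boundaries fixed to zero, the order parameter in the chosen row is
\begin{equation}\label{defM}
\M_r=\lim_{L\to\infty}\frac{u_0^\dagger\,U_1^\dagger Z_1^r\,U_2\,u_0}{u_0^\dagger\,U_1^\dagger U_2\,u_0}\, .
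\end{equation}
We shall show that the limit exists. Our main concern is the case
\begin{equation}\label{defect}
U_1=x^{\J_0}\e^{-\alpha\HH},\qquad U_2=\e^{-\beta\HH},
\end{equation}
in which each pair of neighbours in the chosen row has the extra weight $x^{\{\sigma_j-\sigma_{j+1}\}/N}$. The magnetization in (\ref{main}) is the limit of (\ref{defM}) as $\alpha,\beta\to\infty$. We check in section 6 that taking $\alpha,\beta\to\infty$ first, in the manner of \cite{BI}, gives the same result.

\subsubsection*{The sub-spaces}

Both $\J_0$ and $\J_1$ commute with $X_1\cdots X_L$. We say that a vector has charge $Q$ if this operator multiplies it by $\omega^Q$. For $0\le Q<N$ the vector
\[
v_Q=N^{-1/2}\sum_{c=0}^{N-1}\omega^{-Qc}u_c
\]
has charge $Q$, and $Z_1^rv_Q=v_{Q-r}$, with indices modulo $N$. Define
\begin{equation}
\tilde Z_P=v_P^\dagger U_1^\dagger U_2v_P,\qquad
\widetilde W_{PQ}=v_P^\dagger U_1^\dagger Z_1^rU_2v_Q,\qquad Q=\{P+r\}.
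\end{equation}
The ratio in (\ref{defM}) is then $\sum_P\widetilde W_{PQ}\big/\sum_P\tilde Z_P$. For $N=2$ and the choice (\ref{defect}), $\widetilde W_{01}$ is the function $\widetilde W(\alpha,\beta,x)$ of \cite{BI}, apart from the additive constant in $\HH$.

\section{Reduction to two-by-two matrices}

\subsubsection*{The polynomials $\rho_Q$}

Put $w=z^N$ and define $\rho_0,\ldots,\rho_{N-1}$ by
\begin{equation}\label{rho}
(1+z+\cdots+z^{N-1})^L=\sum_{Q=0}^{N-1}z^Q\rho_Q(w).
\end{equation}
The polynomial $\rho_Q$ has positive coefficients, and its degree $m_Q$ is the integer part of $[(N-1)L-Q]/N$. We have
\[
z^Q\rho_Q(w)=\frac1N\sum_{n=0}^{N-1}\omega^{-nQ}\left(\frac{1-z^N}{1-\omega^nz}\right)^L .
\]
For $|\arg z|<\pi/N$ the term $n=0$ is exponentially larger than the others. Hence, as $L\to\infty$,
\begin{equation}\label{ratio}
\rho_Q(w)/\rho_P(w)\to w^{(P-Q)/N}
\end{equation}
uniformly on compact subsets of $\mathbb C\setminus(-\infty,0]$.

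Next we show that {\it the negative zeros of $\rho_0,\ldots,\rho_{N-1}$ are simple, and no two of these polynomials share one.} Fix $w<0$ and extend the definition to all integers $Q$ by $\rho_{Q+N}=\rho_Q/w$. We claim that for some $Q_0$
\begin{equation}\label{signs}
\rho_{Q_0+1},\ldots,\rho_{Q_0+N-1}>0,\qquad \rho_{Q_0+N}\ge0 .
\end{equation}
For $L=1$ we can take $Q_0=-1$. If $\hat\rho_Q$ refers to $L+1$, then (\ref{rho}) gives $\hat\rho_Q-\hat\rho_{Q-1}=(1-w)\rho_Q$. So (\ref{signs}) implies
\[
\hat\rho_{Q_0}<\cdots<\hat\rho_{Q_0+N-1}\le\hat\rho_{Q_0+N}=\hat\rho_{Q_0}/w ,
\]
and in particular $\hat\rho_{Q_0}<0$. The last index $Q\le Q_0+N-1$ with $\hat\rho_Q\le0$ then serves as $Q_0$ for $L+1$. This proves the claim.

Thus at most one $\rho_Q$ in each period vanishes, and if it does then $\rho_{Q-1},\ldots,\rho_{Q-N+1}$ are non-zero and of one sign. Differentiating (\ref{rho}), at a zero of $\rho_Q$ we have
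\[
Nw(1-w)\,\dd\rho_Q/\dd w=L\,(\rho_{Q-1}+\cdots+\rho_{Q-N+1})\ne0 ,
\]
so the zero is simple.

\subsubsection*{The reduced hamiltonians}

We use the representation theory of the Onsager algebra \cite{Davies,DR}, in the following form. If hermitian matrices $\J_0,\J_1$ satisfy (\ref{DG}) and act irreducibly, then the space is a tensor product of representations of $su(2)$, of spins $\ell_j\ge1/2$. Apart from additive constants,
\[
\J_0=-\sum_jS^z_j,\qquad \J_1=\sum_j(\cos\theta_j\,S^z_j-\sin\theta_j\,S^x_j),\qquad 0<\theta_j<\pi .
\]

The null vectors of $\J_0$ of charge $Q$ are the multiples of $v_Q$. It follows that $v_Q$ generates an irreducible sub-space ${\cal V}_Q$, in which it is the product of the highest-weight vectors. We can now calculate $v_Q^\dagger w^{\J_1}v_Q$ in two ways. Using the eigenvectors of the $q_j$ on the left, and the tensor product on the right,
\[
N^{1-L}w^{Q/N}\rho_Q(w)=w^{c}\prod_j\left[\sin^2(\theta_j/2)+w\cos^2(\theta_j/2)\right]^{2\ell_j},
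\]
where $c$ is the least eigenvalue of $\J_1$ in ${\cal V}_Q$. So $c=Q/N$, and the zeros of $\rho_Q$ are the negative numbers $-t_j$, where $t_j=\tan^2(\theta_j/2)$. Since they are simple, every $\ell_j$ is $1/2$.

Therefore ${\cal V}_Q=(\mathbb C^2)^{\otimes m_Q}$, the vector $v_Q$ is the product of the vectors $(1,0)^T$, and
\begin{equation}\label{red}
\J_0=\sum_j\begin{pmatrix}0&0\\0&1\end{pmatrix}_{\!j},\qquad
\J_1=\frac QN+\sum_j\Pi_j,\qquad
\Pi_j=\frac1{1+t_j}\begin{pmatrix}1&-\sqrt{t_j}\\-\sqrt{t_j}&t_j\end{pmatrix}_{\!j}.
\end{equation}

\subsubsection*{The action of a layer}

Write a vector in the factor with parameter $t$ as $A\,(1,\sqrt t\,G)^T$. Apart from the overall scalar $\e^{-bQ/N}$, a layer multiplies $(A,AG)^T$ by
\begin{equation}\label{Theta}
\Theta(t)=\exp\left[-a\begin{pmatrix}0&0\\0&1\end{pmatrix}-\frac b{1+t}\begin{pmatrix}1&-t\\-1&t\end{pmatrix}\right].
\end{equation}
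Call a function {\it regular} if it is analytic in a neighbourhood of $[0,\infty]$ on the Riemann sphere. The entries of $\Theta$ are regular and non-negative on $[0,\infty]$, and $\Theta_{11}>0$ there. Also
\begin{equation}\label{ends}
\begin{gathered}
\Theta_{11}(0)=\e^{-b},\qquad\Theta_{22}(0)=\e^{-a},\qquad\Theta_{12}(0)=0,\\
\Theta_{11}(\infty)=1,\qquad\Theta_{21}(\infty)=0 .
\end{gathered}
\end{equation}
The same statements hold for a product of layers, with $a,b$ replaced by their sums. The effect on $G$ is
\begin{equation}\label{mobius}
G\mapsto(\Theta_{21}+\Theta_{22}G)/(\Theta_{11}+\Theta_{12}G).
\end{equation}
For one layer, this is evolution for unit time under
\begin{equation}\label{ric}
\dot G=-aG+b\,(1+G)(1-tG)/(1+t).
\end{equation}

Let $\St$ be the class of functions
\begin{equation}\label{stieltjes}
G(t)=\int\frac{\dd\mu(s)}{s+t},
\end{equation}
where $\mu\ge0$ is a finite measure with compact support in $(0,\infty)$. By Nevanlinna's theorem, these are the regular functions that are real for $t>0$, vanish at infinity, and continue to ${\rm Im}\,t>0$ with ${\rm Im}\,G\le0$.

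Every layer maps $\St$ into itself. Only the last of these properties needs comment. If $b=0$, then $G\mapsto\e^{-a}G$. If $a=0$, then by (\ref{ric}) the function $\Gamma=G/(1+G)$ is mapped to $\e^{-b}\Gamma+(1-\e^{-b})/(1+t)$. For ${\rm Im}\,t>0$, both maps take the closed lower half of the Riemann sphere into itself. By the Lie product formula, so does any layer.

Starting from $A=1$, $G=0$, we conclude that for any product $U$ of layers
\begin{equation}\label{Uv}
Uv_Q=\e^{-bQ/N}\bigotimes_jA(t_j)\begin{pmatrix}1\\ \sqrt{t_j}\,G(t_j)\end{pmatrix}.
\end{equation}
Here $G\in\St$, and $A$ is regular and positive, with $A(0)=\e^{-b}$ and $A(\infty)=1$. Neither function depends on $N$, $L$ or $Q$. We write $G_i,\mu_i$ for the function and measure belonging to $U_i$, and
\[
y_i(t)=\sqrt t\,G_i(t).
\]

\section{Calculation of $\widetilde W$}

In this section $0\le P<Q=P+r<N$. Put $m=m_P$ and $n=m_Q$, so that $m=n$ or $n+1$. Let $t_1,\ldots,t_m$ belong to $\rho_P$ and $t'_1,\ldots,t'_n$ to $\rho_Q$, and write $t_{m+j}=t'_j$. By section 3 these $m+n$ numbers are distinct. Define
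\begin{equation}
\Psi(\xi)=\Bigg[\bigotimes_{k\le m}\big(1,\ \xi_k/\sqrt{t_k}\,\big)\Bigg]\,Z_1^r\,
\Bigg[\bigotimes_{k>m}\begin{pmatrix}\xi_k\\-\sqrt{t_k}\end{pmatrix}\Bigg],
\end{equation}
the two tensor products referring to ${\cal V}_P$ and ${\cal V}_Q$. This polynomial has degree at most one in each $\xi_k$, and the coefficient of $\xi_{m+1}\cdots\xi_{m+n}$ is one.

\subsubsection*{The selection rules}

Following \cite{BIII}, we use two properties of $Z_1^r$. First, it commutes with $\J_0$. Hence $\Psi$ is homogeneous of degree $n$.

Second, it changes $q_1$ by $-r$ or $N-r$. By (\ref{red}), the eigenvalue of $\sum\Pi_j$ on its left therefore exceeds that on its right by $0$ or $1$. On the left, $\xi_k=1$ and $\xi_k=-t_k$ give the eigenvectors of $\Pi_k$ with eigenvalues $0$ and $1$ respectively. On the right they give the eigenvalues $1$ and $0$. So if each $\xi_k$ is either $1$ or $-t_k$, then $\Psi$ vanishes unless the second choice is made $n$ or $n+1$ times.

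Interpolating in each variable, $\Psi$ is a linear combination of the products
\[
\prod_{k\in I}(1-\xi_k)\prod_{k\notin I}(\xi_k+t_k),\qquad |I|=n\ \text{or}\ n+1 .
\]
It therefore vanishes to order at least $n$ at ${\bf 1}=(1,\ldots,1)$, and to order at least $m-1$ at $-{\bf t}=(-t_1,\ldots,-t_{m+n})$.

Let $\partial_{\bf a}=\sum a_k\,\partial/\partial\xi_k$. By Taylor's formula, a homogeneous polynomial of degree $n$ vanishes to order at least $n-j+1$ at ${\bf a}$ if and only if it is annihilated by $\partial_{\bf a}^{\,j}$. Thus
\begin{equation}\label{eqs}
\partial_{\bf 1}\Psi=0,\qquad \partial_{\bf t}^{\,n-m+2}\,\Psi=0 .
\end{equation}

\subsubsection*{Uniqueness}

Consider homogeneous polynomials of degree $n$ in $m+n$ variables, of degree at most one in each. We show that {\it for $m=n$ or $n+1$, and any distinct $t_k$, the solutions of (\ref{eqs}) form a space of dimension at most one.} (For $m=n$ these are the equations for $sl_2$ conformal blocks of level one \cite{FSV}.)

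This is clear if $n=0$. Otherwise we use induction on $m+n$. The first equation allows us to shift all the $t_k$ so that $t_{m+n}=0$. Let $\Psi_0$ be the restriction of $\Psi$ to $\xi_{m+n}=0$. The first equation also gives
\[
\Psi=\Psi_0(\xi_1-\xi_{m+n},\ldots,\xi_{m+n-1}-\xi_{m+n}),
\]
so $\Psi_0$ determines $\Psi$. Since $\Psi$ has degree at most one in $\xi_{m+n}$, we have $\partial_{\bf 1}^2\Psi_0=0$. Also $\partial_{\bf t}^{\,n-m+2}\Psi_0=0$.

If $m=n+1$, then $\Psi_0(t_1\xi_1,\ldots,t_{2n}\xi_{2n})$ solves the problem $(n,n)$ with the distinct parameters $1/t_k$.

If $m=n$, then $\Psi_0$ vanishes to order at least $n-1$ at ${\bf 1}$ and at ${\bf t}$. The polynomial
\[
\xi_1\cdots\xi_{2n-1}\,\Psi_0(1/\xi_1,\ldots,1/\xi_{2n-1})
\]
has degree $n-1$ and vanishes to order at least $n-1$ at ${\bf 1}$ and at $(1/t_k)$. It therefore solves the problem $(n,n-1)$ with parameters $1/t_k$. This completes the induction.

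\subsubsection*{The determinant}

One solution is the determinant of size $m+n$ whose $k$th row is
\[
\big(1,\ t_k,\ \ldots,\ t_k^{m-1},\ \xi_k,\ \xi_kt_k,\ \ldots,\ \xi_kt_k^{n-1}\big).
\]
Indeed, it is unchanged by $\xi\to\xi+c\,{\bf 1}$. Under $\xi\to\xi+c\,{\bf t}$ it is unchanged if $m=n+1$, and has degree at most one in $c$ if $m=n$. So $\Psi$ is this determinant, divided by the Vandermonde determinants of the $t_i$ and of the $t'_j$.

For any $G_1,G_2\in\St$, let $\Phi$ be the matrix element of $Z_1^r$ between $\bigotimes_i(1,y_1(t_i))$ and $\bigotimes_j(1,y_2(t'_j))^T$. It is obtained from $\Psi/(\xi_{m+1}\cdots\xi_{m+n})$ by putting $\xi_i=t_iG_1(t_i)$ and $\xi_{m+j}=-1/G_2(t'_j)$.

Let $B$ map a polynomial $f$ of degree less than $n$ to the polynomial of degree less than $m$ that equals $tG_1f$ at the points $t_i$. Let $B'$ map a polynomial $f$ of degree less than $m$ to the polynomial of degree less than $n$ that equals $G_2f$ at the points $t'_j$. Then
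\begin{equation}\label{Phi}
\Phi=\det\begin{pmatrix}I&B\\-B'&I\end{pmatrix}=\det(I+BB')=\det(I+B'B).
\end{equation}
This is Baxter's determinant. From (\ref{Uv}), $\tilde Z_P>0$ and
\begin{equation}\label{WZ}
\frac{\widetilde W_{PQ}}{\tilde Z_P}=\frac{v_Q^\dagger U_2v_Q}{v_P^\dagger U_2v_P}\;\frac{\Phi}{\prod_iJ(t_i)},\qquad J(t)=1+tG_1(t)G_2(t).
\end{equation}

\section{The limit $L\to\infty$}

\subsubsection*{Further reduction of the determinant}

We continue to take $P<Q$, and put $F=\rho_Q/\rho_P$. Let $\gamma_k$ be the residue of $F$ at $-t_k$, for $k\le m$. Since $m-1\le n\le m$, the representation (\ref{stieltjes}) gives
\begin{align*}
(B'f)(t)&=\int\left[f(t)-f(-s)\frac{\rho_Q(-t)}{\rho_Q(s)}\right]\frac{\dd\mu_2(s)}{s+t},\\
(Bf)(t)&=\int\left[tf(t)+sf(-s)\frac{\rho_P(-t)}{\rho_P(s)}\right]\frac{\dd\mu_1(s)}{s+t}.
\end{align*}
In each case the right side is a polynomial of the required degree with the required values.

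For $f$ of degree less than $m$, use the coordinates $f_i=f(t_i)/\rho_Q(-t_i)$. By partial fractions,
\[
\frac{f(-s)}{\rho_Q(s)}=\frac1{F(s)}\sum_k\frac{\gamma_kf_k}{s+t_k}.
\]
In these coordinates
\[
(I+BB')_{ik}=J(t_i)\,\delta_{ik}-t_iG_1(t_i)\int\frac{\gamma_k\,\dd\mu_2(s)}{F(s)(s+t_i)(s+t_k)}.
\]
Remove the factor $J(t_i)$ from each row, and interchange the sum and the integral by means of $\det(1-XY)=\det(1-YX)$. We obtain
\begin{equation}\label{KL}
\frac{\Phi}{\prod_iJ(t_i)}=\det(1-K_L),\qquad
K_L(s,s')=\frac1{F(s)}\sum_k\frac{\gamma_k\,t_kG_1(t_k)}{J(t_k)(s+t_k)(s'+t_k)},
\end{equation}
where $K_L$ acts on $L^2(\mu_2)$.

We can treat $B'B$ in the same way. Put $\tilde F(w)=1/[wF(w)]$, with residue $\tilde\gamma_j$ at $-t'_j$, and use the coordinates $f_j=f(t'_j)/\rho_P(-t'_j)$. Then
\[
\frac{sf(-s)}{\rho_P(s)}=-\frac1{\tilde F(s)}\sum_j\frac{t'_j\tilde\gamma_jf_j}{s+t'_j},
\]
and hence
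\begin{equation}\label{KL2}
\frac{\Phi}{\prod_jJ(t'_j)}=\det(1-\tilde K_L),\qquad
\tilde K_L(s,s')=\frac1{\tilde F(s)}\sum_j\frac{\tilde\gamma_j\,t'_jG_2(t'_j)}{J(t'_j)(s+t'_j)(s'+t'_j)},
\end{equation}
acting on $L^2(\mu_1)$.

\subsubsection*{Sums over the zeros}

Take a contour bounding a thin neighbourhood of $[-\infty,0]$ on the Riemann sphere. By (\ref{ratio}), $F(w)\to w^{-\nu}$ uniformly near it. If $h$ is regular and $h(\infty)=0$, then
\begin{equation}\label{sum1}
\sum_jh(t'_j)-\sum_ih(t_i)=\frac1{2\pi\ii}\oint h(-w)\,\dd\log F(w)\to-\nu\,h(0).
\end{equation}
If further $h(t)=O(t^{-2})$ at infinity, then
\begin{equation}\label{sum2}
\sum_k\gamma_kh(t_k)=\frac1{2\pi\ii}\oint h(-w)F(w)\,\dd w\to\frac{\sin\pi\nu}\pi\int_0^\infty t^{-\nu}h(t)\,\dd t .
\end{equation}
Provided also that $h(0)=0$, (\ref{sum2}) holds for $\tilde F$, $\tilde\gamma_j$, $t'_j$, with $\nu$ replaced by $1-\nu$.

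Apply (\ref{sum1}) to $h=\log A$ and to $h=\log J$. Since $A(0)=\e^{-b}$ and $J(0)=1$, we find for every product $U$ of layers that
\begin{equation}\label{degen}
\frac{v_Q^\dagger Uv_Q}{v_P^\dagger Uv_P}\to1,\qquad \frac{\prod_jJ(t'_j)}{\prod_iJ(t_i)}\to1 .
\end{equation}

By (\ref{sum2}) the kernel $K_L$ converges uniformly on the support of $\mu_2$. Its Fredholm determinant therefore converges, by Hadamard's inequality. After a similarity transformation the limit is
\begin{gather}
\D_\nu(G_1,G_2)=\det(1-K)\quad\text{on } L^2(\mu_2),\notag\\
K(s,s')=\frac{\sin\pi\nu}{\pi}\,(ss')^{\nu/2}\int_0^\infty\frac{t^{1-\nu}\,G_1(t)\,\dd t}{[1+tG_1(t)G_2(t)]\,(s+t)(s'+t)}.\label{K}
\end{gather}
Likewise $\det(1-\tilde K_L)\to\D_{1-\nu}(G_2,G_1)$. Comparing (\ref{KL}) with (\ref{KL2}) and using (\ref{degen}), we obtain the first of the identities
\begin{equation}\label{sym}
\D_\nu(G_1,G_2)=\D_{1-\nu}(G_2,G_1),\qquad \D_\nu(G_1,cG_2)=\D_\nu(cG_1,G_2).
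\end{equation}
The second, in which $c>0$, is immediate from (\ref{K}).

From (\ref{WZ}) we now have $\widetilde W_{PQ}/\tilde Z_P\to\D_\nu(G_1,G_2)$ when $P<Q$. When $P>Q$, hermitian conjugation interchanges $P,U_1,r$ with $Q,U_2,N-r$. By (\ref{degen}) and (\ref{sym}) the limit is the same. Hence {\it for any products $U_1,U_2$ of layers the limit (\ref{defM}) exists, and}
\begin{equation}\label{MD}
\M_r=\D_\nu(G_1,G_2).
\end{equation}

As a check, take $U_i=w_i^{\J_1}$ with $0<w_i<1$, so that the columns decouple. Then $G_i=(1-w_i)/(t+w_i)$ and $K$ is a number. Evaluating the integral gives
\[
\M_r=\frac{w_2^{\nu}(1-w_1)+w_1^{1-\nu}(1-w_2)}{1-w_1w_2},
\]
which agrees with a direct sum over the $N$ values of $q_1$.

\subsubsection*{Inequalities}

We may suppose $\mu_2\ne0$, since otherwise $\D_\nu=1$. Define
\[
p(t)=\frac{y_1(t)y_2(t)}{1+y_1(t)y_2(t)},\qquad
e_t(s)=\left[\frac{\sin\pi\nu}{\pi G_2(t)}\right]^{1/2}\frac{s^{\nu/2}\,t^{(1-\nu)/2}}{s+t}.
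\]
Then
\begin{equation}\label{rank1}
K(s,s')=\int_0^\infty p(t)\,e_t(s)e_t(s')\,\frac{\dd t}t .
\end{equation}
Since $s^\nu t^{1-\nu}\le s+t$, we have $\|e_t\|^2\le1/\pi$. So $K$ is positive and of trace class.

Let $\bar p<1$ be an upper bound for $p$. Acting on the function $s^{-\nu/2}$, the operator $K$ gives
\[
\frac{\sin\pi\nu}\pi\,s^{\nu/2}\int_0^\infty\frac{p(t)\,t^{-\nu}}{s+t}\,\dd t\le\bar p\,s^{-\nu/2}.
\]
By Schur's test, $0\le K\le\bar p$, and therefore $0<\D_\nu\le1$.

Now replace $G_1$ by $\tilde G_1$, and suppose that $y_1y_2$ and $\tilde y_1y_2$ are at most $C_0$. The vectors $e_t$ do not change. Interpolating linearly between the two kernels and differentiating $\log\det$, we obtain
\begin{equation}\label{lip}
\left|\log\frac{\D_\nu(G_1,G_2)}{\D_\nu(\tilde G_1,G_2)}\right|\le\frac{1+C_0}\pi\int_0^\infty|y_1-\tilde y_1|\,y_2\,\frac{\dd t}t .
\end{equation}
By (\ref{sym}), the corresponding bound holds for a change of $G_2$.

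It also follows from (\ref{rank1}) and (\ref{sym}) that $\D_\nu$ cannot increase when $G_1$ or $G_2$ increases pointwise. The right side of (\ref{ric}) is non-increasing in $a$. It is non-decreasing in $b$ as long as $tG\le1$, and this condition persists if every $a\ge0$. Thus {\it $\M_r$ is positive and is non-decreasing in the $a$ of each layer. If every $a\ge0$, it is non-increasing in the $b$ of each layer.} These inequalities are of Griffiths type, although for $N>2$ the layers have complex entries.

\section{Calculation of $\M_r$}

\subsubsection*{The homogeneous half-cylinder}

For $0<k'\le1$ put $\eta=(1-k')/(1+k')$. In the factor with parameter $t$, the eigenvalues of $\J_0+k'\J_1$ differ by
\[
\lambda=(1+k')\left[(t+\eta^2)/(t+1)\right]^{1/2}.
\]
The lower and upper eigenvectors are $(1,y)^T$ and $(-y,1)^T$, where $y=\sqrt t\,G_\eta$ and $G_\eta$ is the positive fixed point of (\ref{ric}) with $b=k'a$. Explicitly,
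\begin{equation}\label{y}
y=\frac{\sqrt{(t+1)(t+\eta^2)}-t-\eta}{(1-\eta)\sqrt t}=\frac{(1-\eta)\sqrt t}{\sqrt{(t+1)(t+\eta^2)}+t+\eta}.
\end{equation}
These two forms show that
\begin{equation}\label{ybounds}
y\le\min\big(1,\ t^{-1/2},\ t^{1/2}/\eta\big),\qquad 1-(1-\eta)y\le t^{1/2}+\eta\,t^{-1/2}.
\end{equation}
For $\eta>0$ we have $G_\eta\in\St$. From its discontinuity across the cut, its measure is
\begin{equation}\label{mu}
\dd\mu(s)=\frac{f(s)\,\dd s}{\pi(1-\eta)\sqrt s},\qquad f(s)=\sqrt{(1-s)(1-\eta^2/s)},
\end{equation}
on $\eta^2\le s\le1$. We put $f=0$ elsewhere.

For $U=\e^{-\alpha\HH}$, expanding $(1,0)^T$ in the two eigenvectors shows that $\sqrt t\,G$ equals
\begin{equation}\label{yalpha}
y^{(\alpha)}=\frac{y\,(1-E)}{1+y^2E},\qquad E=\e^{-2N\alpha\lambda}.
\end{equation}
This increases to $y$ as $\alpha\to\infty$. By (\ref{lip}) and dominated convergence, the magnetization on the defect row of the infinite system is, for $k'<1$,
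\begin{equation}\label{Mdef}
\M_r=\D_\nu(xG_\eta,G_\eta).
\end{equation}

If $\alpha,\beta\to\infty$ are taken first, one considers instead $\psi_P^\dagger x^{\J_0}Z_1^r\psi_Q\big/\psi_P^\dagger x^{\J_0}\psi_P$, where $\psi_Q$ is the normalized product of the vectors $(1,y(t_j))^T$. By (\ref{KL}), and (\ref{sum1}) with $h=\log(1+y^2)$, this also tends to (\ref{Mdef}) as $L\to\infty$.

\subsubsection*{Expansion in closed paths}

Take $G_2=G_\eta$ with $0<\eta<1$, and for the moment let $G_1\in\St$ be arbitrary. Define
\[
\kappa_t(\dd s)=\frac{\dd\mu(s)}{G_\eta(t)(s+t)},\qquad
R(s,\tau)=\frac{\sin\pi\nu}\pi\,\frac{s^\nu\tau^{1-\nu}}{s+\tau},
\]
\begin{equation}\label{T}
T(t,\tau)=p(t)\int\kappa_t(\dd s)\,R(s,\tau).
\end{equation}
Here $\kappa_t$ is a probability measure. Also, $R(s,\cdot)$ is a probability density with respect to $\dd\tau/\tau$, and is at most $1/\pi$. So $T$ is the transition density of a Markov chain that survives a step from $t$ with probability $p(t)$. Powers of $T$ are formed with the measure $\dd\tau/\tau$.

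From (\ref{rank1}), the trace of $K^n$ is $\int T^n(t,t)\,\dd t/t$. Hence
\begin{equation}\label{Lambda}
-\log\D_\nu=\int_0^\infty\Lambda(t)\,\frac{\dd t}t,\qquad \Lambda(t)=\sum_{n=1}^\infty\frac{T^n(t,t)}n .
\end{equation}
Since $T^n(t,t)\le p(t)\,\bar p^{\,n-1}/\pi$, we have
\begin{equation}\label{tail}
0\le\Lambda(t)\le p(t)/[\pi(1-\bar p)].
\end{equation}

\subsubsection*{The scale-invariant chain}

In the case (\ref{Mdef}), both $f$ and $y$ are close to one when their arguments lie well between $\eta^2$ and $1$. This suggests comparing $T$ with the kernel $T_0$ obtained from (\ref{T}) by replacing $p$ and $\kappa_t$ with
\[
p_0=\frac x{1+x},\qquad \kappa^0_t(\dd s)=\frac{\sqrt{st}}{\pi(s+t)}\,\frac{\dd s}s .
\]
It depends only on $\tau/t$. Two applications of Euler's beta integral give
\begin{equation}\label{mellin}
\int_0^\infty T_0(t,\tau)\left(\frac\tau t\right)^{\zeta}\frac{\dd\tau}\tau=p_0M(\zeta),
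\end{equation}
\[
M(\zeta)=\frac{\sin\pi\nu}{\cos\pi\zeta\,\sin\pi(\nu-\zeta)}=\frac{2\sin\pi\nu}{\sin\pi\nu+\sin\pi(\nu-2\zeta)},
\]
in the strip where $|{\rm Re}\,\zeta|<1/2$ and $\nu-1<{\rm Re}\,\zeta<\nu$.

We invert along the line $\zeta=\nu/2-1/4+\ii u/2\pi$, on which $\sin\pi(\nu-2\zeta)=\cosh u$. This gives
\[
T_0^n(t,t)=\frac1{4\pi^2}\int_{-\infty}^\infty\left(\frac{2p_0\sin\pi\nu}{\cosh u+\sin\pi\nu}\right)^n\dd u .
\]
Define $\chi,\chi_0\in[0,\pi)$ by
\[
\cos\chi=\frac{1-x}{1+x}\sin\pi\nu,\qquad \chi_0=\pi\,|\nu-1/2| ,
\]
so that $\cos\chi_0=\sin\pi\nu$. Summing over $n$,
\begin{equation}\label{L0}
\sum_{n=1}^\infty\frac{T_0^n(t,t)}n=-\frac1{4\pi^2}\int_{-\infty}^\infty\log\frac{\cosh u+\cos\chi}{\cosh u+\cos\chi_0}\,\dd u=\frac{\chi^2-\chi_0^2}{4\pi^2}=\frac{\Delta_r(x)}2 .
\end{equation}
To evaluate the integral, differentiate it with respect to $\chi$ and use $\int_{-\infty}^\infty\dd u/(\cosh u+\cos\chi)=2\chi/\sin\chi$.

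\subsubsection*{Comparison of the two chains}

We make the comparison in a form that will also serve in section 7. Suppose that $y_1\le C_0$ and $x\le C_0$, that $\eta^2\le t_-\le t_+\le1$, and that
\begin{equation}\label{hyp}
|y_1(t)-x|\le C_0\left[(t/t_+)^{1/2}+(t_-/t)^{1/2}\right]\qquad\text{for } t_-\le t\le t_+ .
\end{equation}
Here $C$ denotes constants depending only on $\nu$ and $C_0$.

Both $p$ and $p_0$ are at most $\bar p=C_0/(1+C_0)$. Since $M(0)=1$, we can choose $\gamma>0$, with $\pm\gamma$ in the above strip, so small that
\[
q=\bar p\,\max[1,M(\gamma),M(-\gamma)]<1 .
\]
Put $\epsilon(t)=(t/t_+)^\gamma+(t_-/t)^\gamma$, and let $\delta(t)$ be the total variation of the measure $p(t)\kappa_t-p_0\kappa_t^0$.

From (\ref{mu}), $\kappa_t=f\kappa^0_t/Y$, where $Y=\int f\,\dd\kappa^0_t=(1-\eta)y(t)$. Since $0\le f\le1$, the total variation of $\kappa_t-\kappa^0_t$ is at most $2(1-Y)$. Also $|p-p_0|\le|y_1-x|+x(1-y)$. By (\ref{ybounds}) and (\ref{hyp}),
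\[
\delta(t)\le C\epsilon(t)
\]
for $t_-\le t\le t_+$. This remains true for all other $t$, since then $\epsilon\ge1$ and $\delta\le2$.

Now use the identity
\[
T^n-T_0^n=\sum_{j=0}^{n-1}T_0^{\,j}\,(T-T_0)\,T^{n-1-j}.
\]
The kernel $RT^k$ is at most $\bar p^{\,k}/\pi$, so
\begin{equation}\label{tele}
|T^n(t,t)-T_0^n(t,t)|\le\frac1\pi\sum_{j=0}^{n-1}\bar p^{\,n-1-j}\,(T_0^{\,j}\delta)(t).
\end{equation}
By (\ref{mellin}), $T_0\epsilon\le q\epsilon$. The right side of (\ref{tele}) is therefore at most $Cnq^{n-1}\epsilon(t)$. Dividing by $n$, summing, and using (\ref{L0}), we obtain
\begin{equation}\label{local}
|\Lambda(t)-\Delta_r(x)/2|\le C\epsilon(t).
\end{equation}
Hence {\it the hypothesis (\ref{hyp}) implies}
\begin{equation}\label{window}
\left|\int_{t_-}^{t_+}\Lambda(t)\,\frac{\dd t}t-\frac{\Delta_r(x)}2\log\frac{t_+}{t_-}\right|\le C .
\end{equation}
Finally, $p\le C_0\,y$. So by (\ref{tail}) and (\ref{ybounds}), {\it the ranges $t<\eta^2$ and $t>1$ contribute at most $C$ to the integral (\ref{Lambda}).}

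\subsubsection*{The exponent and the amplitude}

In the case (\ref{Mdef}) we have $y_1=xy$, and (\ref{hyp}) holds with $t_-=\eta^2$, $t_+=1$. It follows at once that $\M_r\asymp\eta^{\Delta_r(x)}$. We now show that the ratio of the two sides has a limit.

Write $\Lambda$ as $\Lambda^\nu_\eta$. Replacing each of $s,t,\tau$ by $\eta^2$ divided by itself leaves $f$, $\kappa^0$, $\kappa$ and $p$ unchanged, and replaces $\nu$ by $1-\nu$ in $R$. So $\Lambda^\nu_\eta(\eta^2/t)=\Lambda^{1-\nu}_\eta(t)$. Splitting (\ref{Lambda}) at $t=\eta$,
\begin{equation}\label{split}
-\log\frac{\M_r}{\eta^{\Delta_r(x)}}=\int_\eta^\infty\left[\Lambda_\eta^\nu(t)+\Lambda_\eta^{1-\nu}(t)-\Delta_r(x)\,1_{t<1}\right]\frac{\dd t}t .
\end{equation}
For $\eta<t<1$ we have $\eta^2/t<t$, so by (\ref{local}) the bracket is bounded in modulus by $Ct^\gamma$. For $t>1$ it is at most $Ct^{-1/2}$, by (\ref{tail}).

The definition (\ref{T}) still makes sense at $\eta=0$, where $f=\sqrt{1-s}$ and $y=\sqrt{1+t}-\sqrt t$. Call the resulting kernel $T_*$, and let $\Lambda_*^\nu$ be the corresponding sum in (\ref{Lambda}). For each $t$, the measure $p(t)\kappa_t$ converges in total variation as $\eta\to0$. The bound (\ref{tele}), with $T_*$ in place of $T_0$, and bounded convergence then give $T^n(t,t)\to T_*^n(t,t)$. Since these terms are at most $p_0^n$, we have $\Lambda_\eta^\nu(t)\to\Lambda_*^\nu(t)$.

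Dominated convergence in (\ref{split}) now proves (\ref{main}), with
\begin{equation}\label{amp}
\log{\cal A}_r(x)=-\int_0^\infty\left[\Lambda_*^\nu(t)+\Lambda_*^{1-\nu}(t)-\Delta_r(x)\,1_{t<1}\right]\frac{\dd t}t ,
\end{equation}
the integral being absolutely convergent.

\section{Finite cylinders and wider defects}

We need two further bounds on the $E$ of (\ref{yalpha}). Since $\lambda\ge(t/2)^{1/2}$ for $t\le1$, and $\lambda\le2(t^{1/2}+\eta)$ for all $t$,
\begin{equation}\label{E}
E\le\alpha^{-1}t^{-1/2}\quad(t\le1),\qquad 1-E\le4N\alpha\,(t^{1/2}+\eta).
\end{equation}

\subsubsection*{A defect of finite width}

Let $V_1,V_2$ be any fixed products of layers, and take
\begin{equation}\label{strip}
U_1=V_1\e^{-\alpha\HH},\qquad U_2=V_2\e^{-\beta\HH}.
\end{equation}
Define
\begin{equation}\label{xeff}
x=x_1x_2,\qquad x_i=\exp\sum_{\text{layers of }V_i}(b-a).
\end{equation}
The case (\ref{defect}) is $V_1=x^{\J_0}$, $V_2=1$. In this sub-section constants may depend on $V_1,V_2$, but not on $k',\alpha,\beta$.

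Let $\Theta$ be the matrix of $V_i$, and let $\tilde G$ be the image under (\ref{mobius}) of a function with $0\le G\le\min(t^{-1/2},t^{-1})$. Then
\[
\tilde G-x_iG=\frac{\Theta_{21}+(\Theta_{22}-x_i\Theta_{11})G-x_i\Theta_{12}G^2}{\Theta_{11}+\Theta_{12}G}.
\]
By (\ref{ends}), both $\Theta_{22}-x_i\Theta_{11}$ and $\Theta_{12}$ vanish at $t=0$, and $\Theta_{21}$ vanishes at infinity. So the right side is $O(1)$ for $t\le1$ and $O(1/t)$ for $t\ge1$. It follows that
\begin{equation}\label{close}
|y_1-x_1y^{(\alpha)}|+|y_2-x_2y^{(\beta)}|\le C\min(t^{1/2},t^{-1/2}).
\end{equation}

By (\ref{sym}), and because $\Delta_r=\Delta_{N-r}$, we may suppose that $1\le\beta\le\alpha$. Put $\bar\eta=\max[\eta,1/(2\beta)]$, so that
\[
0<\bar\eta<1,\qquad\bar\eta\asymp1-k'+\alpha^{-1}+\beta^{-1}.
\]
From (\ref{yalpha}), (\ref{E}) and (\ref{ybounds}) we have $0\le y-y^{(\alpha)}\le2E$ and $y^{(\beta)}\le8N\beta\,t^{1/2}$. With (\ref{close}), these give
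\begin{gather*}
|y_i-x_i|\le C\,(t^{1/2}+\bar\eta\,t^{-1/2})\quad(t\le1),\\
y_1\le C,\qquad y_2\le C\min(1,\ t^{-1/2},\ t^{1/2}/\bar\eta).
\end{gather*}
The function $x_2\sqrt t\,G_{\bar\eta}$ obeys the same bounds as $y_2$. Hence
\[
\int_0^\infty\big|y_2-x_2\sqrt t\,G_{\bar\eta}\big|\,\frac{\dd t}t\le C ,
\]
and (\ref{lip}), (\ref{sym}) give $\M_r\asymp\D_\nu(x_2G_1,G_{\bar\eta})$.

The function $x_2y_1$ satisfies (\ref{hyp}) with $t_-=\bar\eta^2$ and $t_+=1$. By (\ref{window}), $\M_r\asymp\bar\eta^{\Delta_r(x)}$. Thus {\it (\ref{finite}) holds for every system (\ref{strip}), with $x$ given by (\ref{xeff}).} However complicated the defect may be, its exponent depends on this one number.

\subsubsection*{A spin away from the defect}

Now let the spin lie at a distance $d\ge1$ from the defect row, so that
\[
U_1=\e^{-d\HH}x^{\J_0}\e^{-\alpha\HH},\qquad U_2=\e^{-\beta\HH}.
\]
Take $k'<1$ and let $\alpha,\beta\to\infty$, using (\ref{lip}) as before. Then $G_2=G_\eta$, and with $E=\e^{-2Nd\lambda}$,
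\[
y_1=y\;\frac{1+xy^2+(x-1)E}{1+xy^2-(x-1)y^2E}.
\]
The denominator is at least one, and subtraction gives
\[
|y_1-y|\le CE,\qquad|y_1-xy|\le C(1-E).
\]

Suppose that $d\eta\le1$. By (\ref{E}) and (\ref{ybounds}), the hypothesis (\ref{hyp}) holds on $[\eta^2,d^{-2}]$. It also holds on $[d^{-2},1]$ with $x$ replaced by $1$. If $d\eta\ge1$, it holds with $x$ replaced by $1$ on the whole of $[\eta^2,1]$. Adding the estimates (\ref{window}), we obtain
\begin{equation}\label{profile}
\M_r\asymp\eta^{\Delta_r(1)}\,\big[\min(1,d\eta)\big]^{\Delta_r(x)-\Delta_r(1)},
\end{equation}
uniformly for $0<k'<1$ and $d\ge1$. So the defect exponent gives way to the bulk one at distances of order $1/(1-k')$.

\section{Conclusions}

For the superintegrable chiral Potts model on a cylinder with fixed boundary spins, we have expressed the order parameters of any layered system as the Fredholm determinant (\ref{K}). The number of states enters only through $\nu=r/N$.

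Applied to the function $\widetilde W(\alpha,\beta,x)$ of \cite{BI} and its $N$-state extension, this gives the critical behaviour (\ref{main}) for every defect strength, and the uniform estimate (\ref{finite}) for finite $\alpha,\beta$. The exponent $\Delta_r(x)$ increases strictly with $x$. It tends to $0$ as $x\to0$, equals $r(N-r)/2N^2$ at $x=1$, and tends to $\min(r,N-r)/N$ as $x\to\infty$. The non-universal behaviour that Bariev found in the Ising model therefore occurs for every $N$.

Two questions remain. We have the amplitude ${\cal A}_r(x)$ only as the integral (\ref{amp}), although at $x=1$ it must equal $4^{\Delta_r(1)}$, by (\ref{bulk}). Also, the bulk result (\ref{bulk}) holds for the general solvable chiral Potts model, but our treatment of the defect depends on the Onsager algebra. We do not know whether (\ref{Delta}) extends beyond the superintegrable case.

\end{document}
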